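\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Low}{\mathbf{L}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Cla}{\operatorname{Cl}^{\mathrm{add}}}
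\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Special divisors in generalized class groups]{Special divisors in generalized class groups\\ and traces over Noether--Lefschetz loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the special divisors on an orthogonal Shimura variety of any dimension remain modular when rational equivalence is refined by a modulus. This answers a question of Bruinier and Li. For a modulus in the toroidal boundary, the generating series need not be weakly holomorphic. It is a meromorphic modular form whose poles are governed by the elliptic curves at the one-dimensional cusps. For lattices of rank at least $5$ that split two hyperbolic planes, every meromorphic modular form of the given weight and type arises in this way. As an application we extend Zagier's theorem on traces of singular moduli to every rational function on the base of every one-parameter family of K3 surfaces. Fibres of type II produce poles in the upper half plane, and fibres of type III produce a pole at the cusp.
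\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems express the modularity of Heegner divisors on modular curves. By Gross, Kohnen and Zagier \cite{GKZ}, their classes in the Jacobian are the coefficients of a cusp form of weight $3/2$. By Zagier \cite{Za2}, the sums of the values of $j-744$ over these divisors are the coefficients of a form of the same weight with a pole at the cusp, see also \cite{BF2}. Following an observation of Gross \cite{Gr}, Bruinier and Li \cite{BL} derived both theorems from the modularity of Heegner divisors in generalized Jacobians with cuspidal modulus.

The first theorem has a well developed counterpart in higher dimension. Borcherds \cite{Bo2} proved it for the Picard groups of orthogonal Shimura varieties. Bruinier and Zemel \cite{BZ} and Engel, Greer and Tayou \cite{EGT} treated toroidal compactifications. On a curve in such a variety one obtains the modularity of the \emph{number} of Noether--Lefschetz points in a family of K3 surfaces \cite{MP}, \cite{Ga}. These results see a divisor at the boundary only through its orders of vanishing, and so they do not contain Zagier's theorem. In \cite[Section 6.3]{BL} it is asked whether there is a modularity theorem in generalized class groups in higher dimension.

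Here we prove such a theorem. It holds for every even lattice of signature $(n,2)$, on the Shimura variety and on varieties mapping to it, and for a modulus supported at finitely many arbitrary points. Above one-dimensional cusps there is a phenomenon that modular curves do not show: the generating series acquires poles in the upper half plane.

We now state the results, looking mostly at one component of a vector valued series. Let $(L,Q)$ be an even lattice of signature $(n,2)$ and level $N$, and put $k=1+n/2$. Let $X$ be a smooth toroidal compactification of an associated Shimura variety, with special divisors $Z(d)$ for $d>0$. Let $\mf=\sum_{s\in S}m_s\cdot(s)$ be a finite sum of boundary points. The generalized class group consists of divisors together with local equations at the points $s$, the equations being remembered up to order $m_s$.

Near a boundary point $s$ there are exponential functions $q_\lambda$, indexed by a Lorentzian lattice $K$. We say that $s$ is of type III if it lies above a zero-dimensional cusp. In this case we put
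\[
\psi_{d,s}=\prod_{\substack{\lambda\in K,\ \lambda>0\\ Q(\lambda)=d}}(1-q_\lambda)^2 ,
\]
where positivity refers to a generic linear form. Otherwise $s$ is of type II. It then determines an elliptic curve $E_s$, and we keep only those factors for which $q_\lambda$ is a unit at $s$. For $d>0$ the product is a local equation of $Z(d)$, and for $d\leq 0$ it is a local equation of the zero divisor. This defines classes $[Z(d)]_\mf$ for all $d\in\Z$; for $d=0$ we subtract the class of the Hodge bundle. In analogy with \cite{BL}, we divide out the constants and the $q_\lambda$. The resulting complex vector space is denoted by $\Cla_\mf(X)/T_\mf$.

\begin{theorem}[see Corollary \ref{cor:bd}]\label{thm:i1}
The series
\[
A_\mf(\tau)=\sum_{d\gg-\infty}[Z(d)]_\mf\cdot q^d,\qquad q=e^{2\pi i\tau},
\]
is the expansion of a meromorphic modular form of weight $k$ and level $N$ with values in $\Cla_\mf(X)/T_\mf$. If $\tau\in\H$ is a pole, then there is an isogeny of degree less than $m_s$ from $\C/(\Z+\Z\tau)$ to $E_s$ for some $s\in S$ of type II.
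\end{theorem}

No smaller class of modular forms would suffice.

\begin{theorem}[see Theorem \ref{thm:conv}]\label{thm:i2}
Assume that $n\geq3$ and that $L$ splits two hyperbolic planes. Then every meromorphic modular form of weight $k$ for the Weil representation of $L$ is the image of the vector valued series $A_\mf$ under a linear functional, for a suitable $\mf$.
\end{theorem}

Our main result, Theorem \ref{thm:mod}, also allows interior points in the modulus and does not divide by $T_\mf$. The generating series then has an explicit non-holomorphic part.

To describe the consequence for traces, let $C$ be a smooth projective curve carrying a non-isotrivial family of projective K3 surfaces of generic Picard rank $20-n$, with degenerate fibres allowed. After passing to a finite cover of $C$, we may assume that the monodromy group is neat and acts trivially on the discriminant group. The divisor $Z(d)$ on $C$ counts the divisor classes of square $-2d$ in the fibres that are orthogonal to the generic Picard lattice. Let $F$ be \emph{any} rational function on $C$, and let $S$ consist of its poles and the points with non-trivial local monodromy. The trace $F(Z(d))$ is the sum of the values of $F$ at the points of $Z(d)$ outside $S$, counted with multiplicity. It is zero for $d\leq0$. Write $v=\Im(\tau)$. In Section \ref{sect:4} we attach to each $s\in S$ explicit differentials $\eta_s(d,v)$, which depend only on the period map near $s$.

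\begin{theorem}[see Theorem \ref{thm:tr}]\label{thm:i3}
There is an explicit constant $c_F$ such that
\[
c_F+\sum_{d\in\Z}\Big(F(Z(d))+\sum_{s\in S}\res_s\big(F\eta_s(d,v)\big)\Big)q^d
\]
converges for large $v$ and continues to a real analytic modular form of weight $k$ and level $N$ with poles. Poles in $\H$ come only from poles of $F$ at fibres of Kulikov type II. A pole at the cusp comes only from poles of $F$ at fibres of type III.
\end{theorem}

Conversely, every degenerate fibre produces a pole of the stated kind for a suitable $F$, see Proposition \ref{prop:sharp}. For a very general pencil of quartics $Q_1Q_2+tG$ and $F=1/t$, the weight is $21/2$, and the possible poles correspond to curves isogenous to the elliptic curve $Q_1=Q_2=0$. The simplest case of type III is Zagier's theorem. The simplest case of type II is the identity of Asai, Kaneko and Ninomiya \cite{AKN} for $j'(\tau)/(j(\tau)-j(\tau_0))$. The case $F=1$ is the subject of \cite{MP}, \cite{EGT}, \cite{Ga}. Functions with interior poles on the modular curve were studied in \cite{AS}.

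As in \cite{Bo2} and \cite{BL}, we obtain relations from Borcherds products and conclude by Serre duality. The functions $\psi_{d,s}$ are local Borcherds products in the spirit of Bruinier and Freitag \cite{BFr}. At interior points we use Kudla's Green function \cite{Ku1} in the way of Ehlen and Sankaran \cite{ES}. The new difficulty is at points of type II, where a finite jet of a Borcherds product involves infinitely many coefficients of its input $f$. It is known that the product can be rearranged there by means of Hecke operators, see \cite{Bo0}, \cite{Ku2}. We deduce that the jet depends on these coefficients only through finitely many derivatives of $f$ at finitely many points of $\H$. Under Serre duality this produces the poles.

Section \ref{sect:2} introduces generalized class groups, and Section \ref{sect:3} collects what we need about Shimura varieties and Borcherds products. The modularity theorem is proved in Section \ref{sect:4} and applied to traces in Section \ref{sect:5}. Section \ref{sect:6} contains the proof of Theorem~\ref{thm:i2}.

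\section{Generalized class groups}\label{sect:2}

Let $M$ be a connected smooth projective variety over $\C$, and let $M^\circ$ be a dense Zariski open subset. A \emph{modulus} is a sum $\mf=\sum_{s\in S}m_s\cdot(s)$ over a finite set $S\subset M$, with integers $m_s\geq1$. We write $\calO_s$ for the ring of holomorphic germs at $s$ and $\nf_s$ for its maximal ideal.

Consider the pairs $(D,(g_s)_{s\in S})$, where $D$ is a divisor on $M^\circ$ and $g_s$ is a non-zero meromorphic germ at $s$ whose divisor agrees with $D$ on $M^\circ$. Let $\Cl_\mf(M)$ be the group of these pairs modulo the pairs $(\dv(h),(g_s))$ with $h\in\C(M)^\times$ and $g_s/h\in1+\nf_s^{m_s}$. This follows the proposal of \cite[Section 6.3]{BL}. If $M$ is a curve and $S\supset M\setminus M^\circ$, it is the ray class group, whose degree zero part is the generalized Jacobian.

We work with the additive part of this group. Take the complex span of the pairs $(D,(\dlog g_s))$. Divide it by the span of the pairs
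\[
(\dv(h),(\dlog h))\quad\text{with } h\in\C(M)^\times,\qquad (0,(\dd h_s))\quad\text{with } h_s\in\nf_s^{m_s}.
\]
We denote the quotient by $\Cla_\mf(M)$, and the class of a pair by $[D,(\eta_s)]$. Passing to $\dlog$ kills the constants at each point, as in \cite[Section 4]{BL}, and it gives the unipotent part its natural structure of a complex vector space.

Let $\Omega_s$ be the span of the $\dlog g$, for germs $g$ that are invertible on $M^\circ$, taken modulo $\dd\nf_s^{m_s}$. This space is finite dimensional. Since $\C$ is flat over $\Z$, the sequence
\begin{equation}\label{eq:seq}
\calO(M^\circ)^\times\otimes_\Z\C\longrightarrow\bigoplus_{s\in S}\Omega_s\longrightarrow\Cla_\mf(M)\longrightarrow\Pic(M^\circ)\otimes_\Z\C\longrightarrow0
\end{equation}
is exact. For $\eta\in\Omega_s$ we write $[\eta]$ for its image in $\Cla_\mf(M)$.

Local equations can also be specified by Green functions. Near $s$, let $h=\sum a_\nu\log|g_\nu|^2+h_0$ with $a_\nu\in\C$, meromorphic $g_\nu$ and smooth $h_0$. Let $h_0^+\in\calO_s/\nf_s^{m_s}$ be the purely holomorphic part of the Taylor series of $h_0$. We put
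\[
\dd^+h=\sum a_\nu\dlog g_\nu+\dd h_0^+ \pmod{\dd\nf_s^{m_s}}.
\]
This does not depend on the decomposition of $h$, because for a unit $g$ the holomorphic part of $\log|g|^2$ is $\log g$ plus a constant.

\section{Orthogonal Shimura varieties}\label{sect:3}

Let $(L,Q)$ be an even lattice of signature $(n,2)$ with $n\geq1$, of level $N$ and with dual $L'$. We write $Q(x)=\frac12(x,x)$, $k=1+n/2$ and $e(x)=e^{2\pi ix}$. Let $\calD$ be a component of
\[
\{z\in L_\C:\ (z,z)=0,\ (z,\bar z)<0\}/\C^\times .
\]
Let $\Gamma$ be a subgroup of finite index in the discriminant kernel of $\SO^+(L)$, and put $Y_\Gamma=\Gamma\backslash\calD$. The tautological bundle $\calL$ carries the metric $\|z\|^2=|(z,\bar z)|$, and a power of it descends to $Y_\Gamma$. We put $R(\lambda,z)=2|(\lambda,z)|^2/\|z\|^2$. The form $Q(\lambda)+R(\lambda,z)$ is positive definite on $L_\R$.

Let $\ell\in L$ be primitive isotropic and choose $\ell'\in L'$ with $(\ell,\ell')=1$. The lattice $K=L\cap\ell^\perp\cap\ell'^\perp$ has signature $(n-1,1)$. For one component $\calC$ of its negative cone, the map
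\[
w\longmapsto z(w)=w+\ell'-(Q(w)+Q(\ell'))\ell
\]
identifies $K_\R+i\calC$ with $\calD$, and $z(w)$ trivializes $\calL$. We write $y=\Im(w)$ and $|y|^2=-(y,y)$. The group
\[
\Lambda=(L'\cap\ell^\perp)/\Z\ell
\]
is an extension of $K'$ by a finite group. The norm $Q(\lambda)$, the class of $\lambda$ in $L'/L$, and the function
\[
q_\lambda=e\big((\lambda,z(w))\big)
\]
are well defined for $\lambda\in\Lambda$. We fix $y_0\in\calC$ which is orthogonal to no non-zero vector of $K'$, and put
\[
\Lambda^+=\{\lambda\in\Lambda:\ (\lambda,y_0)>0\},\qquad \Lambda_d^+=\{\lambda\in\Lambda^+:\ Q(\lambda)=d\}.
\]
For $\lambda\in\Lambda^+$ with $Q(\lambda)\leq0$ and $y\in\calC$, the reverse Cauchy--Schwarz inequality reads
\begin{equation}\label{eq:cs}
(\lambda,y)\geq\sqrt{2|Q(\lambda)|}\cdot|y| .
\end{equation}

\subsection{The Weil representation}
Let $\omega_L$ be the Weil representation of $\Mp_2(\Z)$ on the space $S_L$ of functions on $L'/L$, normalized as in \cite{BL}. Let $\ef_\mu\in S_L^\vee$ be evaluation at $\mu$. Throughout,
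\[
f=\sum_m c(m)q^m\in M^!_{2-k}(\omega_L),\qquad c(m,\mu)=(c(m),\ef_\mu),
\]
denotes a weakly holomorphic form. We have $c(m,\mu)=c(m,-\mu)=O(e^{C\sqrt{|m|}})$. The space $M^!_{2-k}(\omega_L)$ is spanned by forms with integral coefficients \cite{McG}.

A family of vectors $a(d)\in S_L^\vee$, indexed by $d\in\frac1N\Z$, is called \emph{admissible} if $a(d)$ lies in the span of the $\ef_\mu+\ef_{-\mu}$ with $Q(\mu)\equiv d\pmod\Z$. We use Serre duality in the following form, see \cite[Theorem 3.1]{Bo2} and \cite[Proposition 4.3]{BL}.

\begin{proposition}\label{prop:serre}
A formal Laurent series $g=\sum a(d)q^d$ with admissible coefficients lies in $M_k^!(\omega_L^\vee)$ if and only if
\[
\CT(f,g):=\sum_d(c(-d),a(d))=0
\]
for all $f\in M^!_{2-k}(\omega_L)$. Moreover, there is a $d_0>0$ such that the terms $c(-d)q^{-d}$ of $f$ with $d>d_0$ can be prescribed freely, subject to the analogous admissibility condition.
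\end{proposition}

Write $\tau=x+iv$. The Siegel theta functions
\begin{align*}
\Theta_L(\tau,z)&=v\sum_{\lambda\in L'}e^{-2\pi vR(\lambda,z)}q^{Q(\lambda)}\ef_\lambda,\\
\Theta_\ell(\tau,y)&=|y|\sqrt{v/2}\,\sum_{\lambda\in\Lambda}e^{-2\pi v(\lambda,y)^2/|y|^2}q^{Q(\lambda)}\ef_\lambda
\end{align*}
transform with weight $k-2$ and representation $\omega_L^\vee$, see \cite[Sections 4 and 5]{Bo1}. We write $\Low=-2iv^2\partial/\partial\bar\tau$ for the lowering operator and $\calF_1$ for the part $v\leq1$ of the standard fundamental domain. Integrals over $\tau$ are taken with respect to $\dd x\,\dd v/v^2$, and $\int^{\reg}$ is the regularized integral of \cite{Bo1}.

\subsection{Special divisors and Borcherds products}
For $d>0$ let $Z(d)$ be the $S_L^\vee$-valued $\Q$-Cartier divisor on $Y_\Gamma$ whose pullback to $\calD$ is
\[
\sum_{\lambda\in L',\ Q(\lambda)=d}\lambda^\perp\cdot\ef_\lambda .
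\]
For $d\leq0$ we put $Z(d)=0$. The section $\Psi$ below is the square of the form in \cite[Theorem 13.3]{Bo1}, and $\varrho$ is twice the Weyl vector of \cite[Section 10]{Bo1}. For the finiteness of the multiplier system see also \cite{Bo2} and \cite{HM}.

\begin{theorem}[Borcherds]\label{thm:bo}
Let $f$ have integral coefficients. After multiplying $f$ by a positive integer, there is a rational section $\Psi$ of $\calL^{c(0,0)}$ on $Y_\Gamma$ with the following properties.
\begin{enumerate}
\item[(i)] Its divisor is $\sum_{d>0}(c(-d),Z(d))$.
\item[(ii)] Outside the $Z(d)$ with $c(-d)\neq0$, the sum $\log\|\Psi\|^2+\int^{\reg}(f,\Theta_L)$ is constant.
\item[(iii)] If $y$ lies in the Weyl chamber of $y_0$ and $|y|$ is large, then in the trivialization $z(w)$
\[
\Psi=\mathrm{const}\cdot e((\varrho,w))\prod_{\lambda\in\Lambda^+}(1-q_\lambda)^{2c(-Q(\lambda),\lambda)} .
\]
Here $4\pi(\varrho,y)=\int^{\reg}(f,\Theta_\ell(\cdot,y))$ for $y$ near $y_0$.
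\end{enumerate}
\end{theorem}

\subsection{Period maps}\label{sect:types}
Let $\phi:M^\circ\to Y_\Gamma$ be a morphism whose image lies in no special divisor. We keep the notation $Z(d)$, $\calL$, $\Psi$ for the pullbacks. A point $s\in M^\circ$ is \emph{of type I} if $\phi$ lifts to $\calD$ near $s$.

We call $s\notin M^\circ$ a \emph{boundary point} if there are coordinates $t_1,t_2,\dots$ centered at $s$ such that $M^\circ$ is given by $t_1\cdots t_p\neq0$ and $\phi$ lifts, for some $\ell$, to
\begin{equation}\label{eq:chart}
w(t)=\sum_{\nu=1}^p u_\nu\frac{\log t_\nu}{2\pi i}+w_0(t).
\end{equation}
Here $w_0$ is holomorphic at $s$, and the $u_\nu\in K\cap\overline{\calC}$ give translations in $\Gamma$, with $u=\sum u_\nu\neq0$. The point is \emph{of type II} if $Q(u)=0$ and \emph{of type III} if $Q(u)<0$. The function $q_\lambda$ is a unit times $\prod t_\nu^{(\lambda,u_\nu)}$.

If $\Gamma$ is neat and $M$ is a smooth toroidal compactification of $Y_\Gamma$, then every point has a type, by the construction in \cite{AMRT}. The types II and III occur above the cusps of dimension one and zero, respectively. By pullback, every point also has a type if $\Gamma$ is neat, $M$ is a curve, and $M^\circ$ is the largest set to which $\phi$ extends. For a family of K3 surfaces, $L$ is the generic transcendental lattice with its sign reversed, and the types are those of Kulikov.

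At a point of type II all $u_\nu$ are non-negative multiples of one primitive isotropic vector $u_0\in K$. Hence $\tau_1(t)=-(u_0,w(t))$ is holomorphic at $s$. Its imaginary part is positive on $M^\circ$, and by the minimum principle also at $s$. We put
\[
\tau_s=\tau_1(s)\in\H,\qquad E_s=\C/(\Z+\Z\tau_s).
\]
This is the elliptic curve of the limit mixed Hodge structure.

For both types we have
\begin{equation}\label{eq:deep}
|y(t)|\to\infty\qquad\text{as } t\to s .
\end{equation}
Indeed, $T_0u+\Im w_0(s)$ lies in $\calC$ for some $T_0$; for type II this uses $\tau_s\in\H$. So there is a compact set $B\subset\calC$ such that, for any given $T$, we have $y(t)\in Tu+B+\overline\calC$ for $t$ close to $s$.

\section{A Gross--Kohnen--Zagier theorem with modulus}\label{sect:4}

From now on $\mf$ is a modulus on $M$ all of whose points have a type. At each boundary point of $S$ we fix $\ell$, $\ell'$, $y_0$ and a lift \eqref{eq:chart}.

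\begin{lemma}\label{lem:conv}
Let $s$ be a boundary point and $d_1\geq0$. Let $\gamma$ be a function on the set of $\lambda\in\Lambda^+$ with $Q(\lambda)\leq d_1$, such that $\gamma(\lambda)=O(e^{C\sqrt{|Q(\lambda)|}})$.
\begin{enumerate}
\item[(i)] All but finitely many of these $\lambda$, and all of those with $Q(\lambda)\leq0$, satisfy $(\lambda,u_\nu)\geq0$ for every $\nu$. For them $q_\lambda$ is holomorphic at $s$.
\item[(ii)] The series $\sum|\gamma(\lambda)q_\lambda|$ converges locally uniformly where $|y|$ is large, and on all of $\calD$ if $\gamma$ is bounded. If the exceptions in (i) are omitted, then $\sum|\gamma(\lambda)|\sup_U|q_\lambda|<\infty$ for a small polydisc $U$ around $s$. Moreover $\sup_U|q_\lambda|<1$ if $Q(\lambda)\leq0$.
\item[(iii)] For every $d$, near $s$ on $M^\circ$, we have $Z(d)=\sum_{\lambda\in\Lambda_d^+}\dv(1-q_\lambda)(\ef_\lambda+\ef_{-\lambda})$.
\end{enumerate}
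\end{lemma}

\begin{proof}
(i) Suppose that $(\lambda,y_0)=\beta>0$ and $(\lambda,u_\nu)=-\alpha\leq-1$. Then $y_0$ and $u_\nu$ span a plane of signature $(1,1)$. Write its Gram matrix as $-\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$, where $a,b>0$, $c\geq0$ and $b^2>ac$. Projecting $\lambda$ to this plane gives
\[
0<\frac{c\beta^2+2b\alpha\beta+a\alpha^2}{b^2-ac}\leq2Q(\lambda)\leq 2d_1 .
\]
So $Q(\lambda)>0$ and $\beta$ is bounded, which leaves finitely many $\lambda$.

(ii) The vector $\lambda-\sqrt{2d_1}\,y_0/|y_0|$ of $K_\R$ lies in $-\overline\calC$. For $y$ in a compact subset of $\calC$ we therefore have $(\lambda,y)\geq\varepsilon\|\lambda\|-C'$, with $\varepsilon>0$ and a Euclidean norm on $K_\R$. Since $|q_\lambda|=e^{-2\pi(\lambda,y)}$, this settles the case of bounded $\gamma$. If $|y|$ is large, then \eqref{eq:cs} gives $\gamma(\lambda)q_\lambda=O(e^{-\pi(\lambda,y)})$ for $Q(\lambda)\leq0$, which settles the general case. On the distinguished boundary of a small polydisc, $y$ stays in a compact subset of $\calC$, and $|y|$ is large by \eqref{eq:deep}. The remaining claims follow from the maximum principle.

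(iii) On $\calD$ the divisor of $1-q_\lambda$ is $\sum_{r\in\Z}(\lambda+r\ell)^\perp$. This accounts for the vectors orthogonal to $\ell$. If $\lambda\in L'$ has norm $d$ and is orthogonal to $z(w)$, then the Cauchy--Schwarz inequality in the positive definite space $z(w)^\perp\subset L_\R$ gives $(\lambda,\ell)^2\leq2d/|y|^2$. By \eqref{eq:deep}, the other vectors do not contribute near $s$.
\end{proof}

We now define, at each $s\in S$, differentials $\eta_s(d,v)$ with residue $Z(d)$, and an $\Omega_s$-valued theta function
\[
\vartheta_s(\tau)=\sum_d b_s(d,v)q^d
\]
of weight $k-2$. If $s$ is of type III, we put
\[
\eta_s(d)=\sum_{\lambda\in\Lambda_d^+}\dlog(1-q_\lambda)\,(\ef_\lambda+\ef_{-\lambda}).
\]
If $s$ is of type II, we put
\[
\eta_s(d)=\sum_{\substack{\lambda\in\Lambda_d^+\\(\lambda,u)=0}}\dlog(1-q_\lambda)\,(\ef_\lambda+\ef_{-\lambda})
+\sum_{\substack{\lambda\in\Lambda_d^+\\(\lambda,u)<0}}\dlog(q_\lambda)\,(\ef_\lambda+\ef_{-\lambda}).
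\]
The second sum is finite. In view of $1-q_\lambda=-q_\lambda(1-q_{-\lambda})$, this expression arises from the one for type III by removing the factors $1-q_\lambda$ for all $\lambda\in\Lambda$ with $Q(\lambda)=d$ and $(\lambda,u)>0$. These are units at $s$. So by Lemma \ref{lem:conv}, in both cases $\eta_s(d)$ is the logarithmic derivative of a local equation of $Z(d)$. Using linear coordinates on $K_\R$, we put for both types
\begin{equation}\label{eq:thbd}
\vartheta_s=-\frac i2\sum_{\nu=1}^n\frac{\partial\Theta_\ell}{\partial y^{(\nu)}}(\tau,y_0)\,\dd w^{(\nu)},\qquad
\eta_s(d,v)=\eta_s(d)-\int_v^\infty b_s(d,r)\frac{\dd r}{r^2}.
\end{equation}
The integral converges, since $b_s(d,r)$ decays exponentially apart from a term $O(\sqrt r)$ for $d=0$.

If $s$ is of type I, we use Kudla's Green function
\[
\xi(d,v)=\sum_{\substack{\lambda\in L'\setminus\{0\}\\Q(\lambda)=d}}\int_v^\infty e^{-2\pi rR(\lambda,z)}\frac{\dd r}{r}\cdot\ef_\lambda .
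\]
Each summand differs from $-\log|(\lambda,z)|^2\,\ef_\lambda$ by a smooth function. We put
\[
\vartheta_s=\dd^+\Theta_L,\qquad\eta_s(d,v)=-\dd^+\xi(d,v).
\]

To a meromorphic modular form $\sigma$ of weight $l$ on $Y_\Gamma$, whose divisor does not contain the image of $\phi$, we attach differentials $\sigma_s$. They are $\dd^+\log\|\sigma\|^2$ at points of type I, and $\dlog(\sigma/z(w)^{l})$ at boundary points. Choose such a $\sigma$ which is holomorphic of weight $l>0$. Its Fourier expansion shows that $\sigma/z(w)^l$ is holomorphic at the boundary points. The class
\[
[\calL]_\mf=\tfrac1l[\dv(\sigma),(\sigma_s)]
\]
does not depend on $\sigma$. For all $d\in\frac1N\Z$ we finally define
\[
[Z(d,v)]_\mf=[Z(d),(\eta_s(d,v))]-\delta_{d,0}[\calL]_\mf\,\ef_0\ \in\ \Cla_\mf(M)\otimes S_L^\vee .
\]
By Theorem \ref{thm:bo}(i) and Proposition \ref{prop:serre}, the special divisors span a finite dimensional subspace of $\Pic(M^\circ)\otimes\C$. By \eqref{eq:seq}, all our classes therefore lie in one finite dimensional space, in which we take sums and limits.

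\subsection{The modularity theorem}
We consider the generating series
\[
\widehat A_\mf(\tau)=\sum_{d\in\frac1N\Z}[Z(d,v)]_\mf\cdot q^d .
\]

\begin{theorem}\label{thm:mod}
The series $\widehat A_\mf$ converges for large $v$. It is the sum of a real analytic function on $\H$ and a meromorphic modular form, both of which transform with weight $k$ and representation $\omega_L^\vee$. We have $\Low\widehat A_\mf=\sum_{s\in S}[\vartheta_s]$. Every pole in $\H$ is equivalent to a point
\begin{equation}\label{eq:poles}
\frac{r\tau_s+b}{a},\qquad s\in S\text{ of type II},\quad a,r\in\Z_{>0},\quad b\in\Z,\quad ar<m_s .
\end{equation}
\end{theorem}

The proof needs a version of Borcherds' criterion that allows poles and a non-holomorphic part. For $P=1$ it is close to the results of \cite[Section 2]{ES}.

\begin{proposition}\label{prop:crit}
Let $\vartheta=\sum b(d,v)q^d$ be a smooth function of weight $k-2$ for $\omega_L^\vee$, which together with all its derivatives grows at most polynomially as $v\to\infty$. Let $a(d,v)$ be admissible coefficients with $v^2\partial_va(d,v)=b(d,v)$, such that $\lim_{v\to\infty}a(d,v)=0$ for $d\ll0$. Let $P\neq0$ be a polynomial, and assume that
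\begin{equation}\label{eq:crit}
\sum_d(c(-d),a(d,1))=\int_{\calF_1}(f,\vartheta)
\end{equation}
for all $f\in P(j)\cdot M^!_{2-k}(\omega_L)$. Then for large $v$ we have
\[
\sum_d a(d,v)q^d=G+g/P(j),
\]
where $g\in M_k^!(\omega_L^\vee)$, and $G$ is smooth on $\H$ of weight $k$ with $\Low G=\vartheta$.
\end{proposition}

\begin{proof}
For $v>1$ put
\[
\vartheta^*=\sum_{d\geq0}q^d\int_1^vb(d,r)\frac{\dd r}{r^2}-\sum_{d<0}q^d\int_v^\infty b(d,r)\frac{\dd r}{r^2}.
\]
The quantities $b(d,r)e^{-2\pi dr}$ are the Fourier coefficients of $\vartheta$ at height $r$. They decrease rapidly in $d$, with bounds that are polynomial in $r$. In both integrals we have $e^{-2\pi d(v-r)}\leq1$, and in the second this factor decays exponentially in $r$. Hence $\vartheta^*$ is smooth, and $\Low\vartheta^*=\vartheta$.

Multiply $\vartheta^*$ by a cutoff function which is $0$ for $v\leq2$ and $1$ for $v\geq3$, and form the Poincar\'e series. This gives a smooth function $G_0$ of weight $k$ that equals $\vartheta^*$ for $v\geq3$. So $\vartheta-\Low G_0$ vanishes near the cusp. After twisting by a large multiple of the cusp, the bundle of modular forms of weight $k$ has no $H^1$. By Dolbeault's theorem there is a smooth $G_1$ of weight $k$, meromorphic at the cusp, with $\Low G_1=\vartheta-\Low G_0$; compare the proof of \cite[Theorem 3.7]{BF1}.

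Write $G=G_0+G_1=\sum G(d,v)q^d$. Then $\Low G=\vartheta$, and $G(d,v)\to0$ as $v\to\infty$ for $d\ll0$. Thus $a(d,v)-G(d,v)$ is independent of $v$ and vanishes for $d\ll0$. Let $g_0$ be the formal Laurent series with these coefficients. Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_{\calF_1}(f,\Low G)=\int_0^1(f,G)(x+i)\,\dd x=\sum_d(c(-d),G(d,1)).
\end{equation}
Comparing with \eqref{eq:crit}, we find $\CT(f,P(j)g_0)=0$ for all $f\in M^!_{2-k}(\omega_L)$. By Proposition \ref{prop:serre}, the series $g=P(j)g_0$ is a weakly holomorphic modular form.
\end{proof}

For $s$ of type II, the factors that we removed from the local equations contribute the germ
\[
h_{f,s}=\sum_{\lambda\in\Lambda,\ (\lambda,u)>0}c(-Q(\lambda),\lambda)\log(1-q_\lambda)\ \in\ \nf_s .
\]
The series converges by Lemma \ref{lem:conv}. For the other types we put $h_{f,s}=0$.

\begin{lemma}\label{lem:II}
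Let $s$ be of type II. There is a polynomial $P_s\neq0$, whose roots are values of $j$ at the points \eqref{eq:poles}, such that $h_{f,s}\in\nf_s^{m_s}$ for all $f\in P_s(j)\cdot M^!_{2-k}(\omega_L)$.
\end{lemma}

\begin{proof}
For $a\geq1$ let $\Lambda(a)$ be the set of $\lambda\in\Lambda$ with $(\lambda,u_0)=a$. For such $\lambda$ and $\nu\in\Z$ we have
\[
q_\lambda\in\nf_s^a,\qquad Q(\lambda-\nu u_0)=Q(\lambda)-\nu a,\qquad q_{\lambda-\nu u_0}=q_\lambda\, e(\nu\tau_1).
\]
Let $f_\lambda=(f,\ef_\lambda)$. Then $f_\lambda(\tau)e(Q(\lambda)\tau)=\sum_{m\in\Z}c(m-Q(\lambda),\lambda)q^m$. Averaging over the points $\tau=(r\tau_1+b)/a$, for $b$ modulo $a$, picks out the terms with $m=\nu a$. Expanding the logarithm, we obtain
\begin{equation}\label{eq:hecke}
h_{f,s}=-\sum_{a,r\geq1}\frac1{ar}\sum_{b=0}^{a-1}\Big(f\Big(\frac{r\tau_1+b}a\Big),\theta_{a,r,b}\Big),
\end{equation}
where
\[
\theta_{a,r,b}=\sum_{\lambda\in\Lambda(a)/\Z u_0}q_\lambda^r\; e\Big(Q(\lambda)\frac{r\tau_1+b}a\Big)\ef_\lambda .
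\]
If we choose representatives with $-a<Q(\lambda)\leq0$, then Lemma \ref{lem:conv} shows that this series converges and that its components lie in $\nf_s^{ar}$. Hence only the finitely many terms of \eqref{eq:hecke} with $ar<m_s$ matter. They lie in $\nf_s^{m_s}$ as soon as $f$ vanishes to order $m_s$ at the points $(r\tau_s+b)/a$. So we may take for $P_s(X)$ the product of the corresponding factors $\big(X-j(\frac{r\tau_s+b}{a})\big)^{m_s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
Let $f$ and $\Psi$ be as in Theorem \ref{thm:bo}. Since $\Psi^l/\sigma^{c(0,0)}$ is a non-zero rational function on $M$, we have
\begin{equation}\label{eq:princ}
[\dv(\Psi),(\Psi_s)]=c(0,0)[\calL]_\mf .
\end{equation}
We claim that at every $s\in S$, modulo $\dd\nf_s^{m_s}$,
\begin{equation}\label{eq:local}
\Psi_s=\sum_d(c(-d),\eta_s(d,1))-\int_{\calF_1}(f,\vartheta_s)+2\,\dd h_{f,s}.
\end{equation}

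Let $s$ be of type I. Carrying out the integration over $x$ in the region $v\geq1$ gives
\[
\int^{\reg}(f,\Theta_L)=\int_{\calF_1}(f,\Theta_L)+\sum_d(c(-d),\xi(d,1)).
\]
The vectors that occur have norm bounded above. Their contributions decay like a Gaussian in $\lambda$, while $c(-Q(\lambda),\lambda)$ grows at most exponentially. Apart from finitely many singular terms, the sum therefore converges near $s$ with all its derivatives. Applying $\dd^+$ to Theorem \ref{thm:bo}(ii) gives \eqref{eq:local}.

Let $s$ be a boundary point. By Lemma \ref{lem:conv}, the product in Theorem \ref{thm:bo}(iii) converges on the connected region where $|y|$ is large, so it represents $\Psi$ there. By \eqref{eq:deep} it can be used near $s$. We obtain
\begin{equation}\label{eq:prod}
\Psi_s=2\pi i(\varrho,\dd w)+\sum_d(c(-d),\eta_s(d))+2\,\dd h_{f,s}.
\end{equation}
Now differentiate the formula for $(\varrho,y)$ at $y_0$. This can be done under the integral, because $|(\lambda,y)|$ is bounded away from $0$ for $y$ near $y_0$ and the non-torsion $\lambda$ that occur. The result is
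\[
2\pi i(\varrho,\dd w)=-\int_{\calF_1}(f,\vartheta_s)-\sum_d\int_1^\infty(c(-d),b_s(d,r))\frac{\dd r}{r^2}.
\]
Together with \eqref{eq:thbd} and \eqref{eq:prod}, this proves \eqref{eq:local}.

Inserting \eqref{eq:local} and Theorem \ref{thm:bo}(i) into \eqref{eq:princ}, we get the relation
\begin{equation}\label{eq:key}
\sum_d(c(-d),[Z(d,1)]_\mf)=\sum_{s\in S}\int_{\calF_1}(f,[\vartheta_s])-2\sum_{s\in S}[\dd h_{f,s}].
\end{equation}
By linearity it holds for all $f\in M^!_{2-k}(\omega_L)$. Let $P$ be the product of the polynomials of Lemma \ref{lem:II}. If $f$ is divisible by $P(j)$, then the last sum vanishes.

It remains to check the other hypotheses of Proposition \ref{prop:crit}. The coefficients are admissible, and $v^2\partial_v\eta_s(d,v)=b_s(d,v)$ by construction. The theta functions $\vartheta_s$ and their derivatives grow polynomially. Let $d<0$. At a point of type I, $\eta_s(d,v)$ tends to $0$ as $v\to\infty$. At a boundary point it tends to $\eta_s(d)$. This is zero for type II. For type III it lies in $\dd\nf_s^{m_s}$ once $\sqrt{2|d|}\,|u|\geq m_s$, by \eqref{eq:cs}.

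We may therefore apply Proposition \ref{prop:crit} to each coordinate of $\widehat A_\mf$. The function $G$ is real analytic because $\Low G$ is.
\end{proof}

Suppose that $S$ consists of boundary points. Let $T_\mf\subset\Cla_\mf(M)$ be spanned by the classes $[\dlog q_\lambda]$ at the points of $S$. Its dimension is at most $n|S|$, and it contains the values of the $[\vartheta_s]$. Modulo $T_\mf$, the class $[Z(d,v)]_\mf$ is independent of $v$ and of $y_0$. We denote it by $[Z(d)]_\mf$.

\begin{corollary}\label{cor:bd}
If $S$ consists of boundary points, then $A_\mf=\sum_d[Z(d)]_\mf\, q^d$ is a meromorphic modular form of weight $k$ for $\omega_L^\vee$ with values in $\Cla_\mf(M)/T_\mf$. Its poles in $\H$ are equivalent to points \eqref{eq:poles}. In particular, it is weakly holomorphic if all points of $S$ are of type III.\qed
\end{corollary}

\begin{remark}
For $n=1$ this is the complex linear form of \cite[Theorem 4.2]{BL}. The test case proposed in \cite[Section 6.3]{BL} is $M=X(1)\times X(1)$ with $s=(\infty,\infty)$, a point of type III. There $Z(d)$ is twice the Hecke correspondence. Up to monomials, the local equations are
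\[
\prod_{ab=d}(q_1^a-q_2^b)^2\quad\text{for }d>0,\qquad\prod_{ab=-d}(1-q_1^aq_2^b)^2\quad\text{for }d<0,
\]
with $a,b>0$, and $A_\mf$ is weakly holomorphic of weight $2$.
\end{remark}

\section{Traces over Noether--Lefschetz loci}\label{sect:5}

In this section $M=C$ is a curve and $F$ is a rational function on $C$. Let $S$ consist of $C\setminus C^\circ$ and the poles of $F$. We assume that these points have a type, which can be arranged by passing to a finite cover and extending $\phi$. We take $m_s=1+\max(0,-\ord_sF)$. For a divisor $D=\sum n_a\cdot(a)$ on $C^\circ$ we write $F(D)=\sum_{a\notin S}n_aF(a)$.

\begin{proposition}
There is a linear functional $\tr_F$ on $\Cla_\mf(C)$ given by
\[
\tr_F[D,(\eta_s)]=F(D)+\sum_{s\in S}\res_s(F\eta_s).
\]
\end{proposition}

\begin{proof}
On the pair attached to $h\in\C(C)^\times$, the right hand side is the sum of all residues of $F\dlog h$, which is zero. If $h_s\in\nf_s^{m_s}$, then $F\,\dd h_s$ is holomorphic at $s$.
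\end{proof}

We say that a series $\sum a(d,v)q^d$ has a \emph{pole at the cusp} if $\lim_{v\to\infty}a(d,v)\neq0$ for some $d<0$.

\begin{theorem}\label{thm:tr}
The series
\[
\tr_F(\widehat A_\mf)=-\tr_F([\calL]_\mf)\,\ef_0+\sum_d\Big(F(Z(d))+\sum_{s\in S}\res_s\big(F\eta_s(d,v)\big)\Big)q^d
\]
converges for large $v$. It is the sum of a real analytic and a meromorphic modular form of weight $k$ for $\omega_L^\vee$.
\begin{enumerate}
\item[(i)] Its image under $\Low$ is $\sum_s\res_s(F\vartheta_s)$. This vanishes if $F$ has no pole of type I and $\res_s(F\,\dd w)=0$ at all boundary points.
\item[(ii)] Its poles in $\H$ are equivalent to points $(r\tau_s+b)/a$, where $s$ is a pole of $F$ of type II and $ar\leq-\ord_sF$.
\item[(iii)] It has no pole at the cusp unless $F$ has a pole of type III.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply $\tr_F$ to Theorem \ref{thm:mod}. For (iii), note that for $d<0$ the limit of $\eta_s(d,v)$ is zero at points of type I or II, and is holomorphic at points of type III.
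\end{proof}

For a modular curve, the residue condition in (i) says that the constant terms of $F$ vanish, as required in \cite[Section 5]{BL}. The component of $\ef_0$ gives Theorem \ref{thm:i3}. We next show that the traces detect the type of a degeneration.

\begin{proposition}\label{prop:sharp}
Let $s\in C$ be a boundary point. There is a function $F$, regular outside $s$, such that $\tr_F(\widehat A_\mf)$ has a pole in $\H$ if $s$ is of type II, and a pole at the cusp if $s$ is of type III.
\end{proposition}

\begin{proof}
Let $s$ be of type III, and put $d=\nu^2Q(u)$ with $\nu\in\Z_{>0}$. Among the vectors of $K\cap\Lambda_d^+$, the pairing $(\lambda,u)$ takes its minimum $\nu|u|^2$ only at $\lambda=-\nu u$, by the equality case of \eqref{eq:cs}. So the $\ef_0$-component of $\eta_s(d)$ vanishes to order exactly $\nu|u|^2-1$. For large $\nu$ there is an $F$, regular outside $s$, with a pole of order exactly $\nu|u|^2$. The $d$-th coefficient of its series tends to $\res_s(F\eta_s(d))\neq0$.

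Let $s$ be of type II, and let $d_0$ be as in Proposition \ref{prop:serre}. Choose a closed coordinate disc $U$ around $s$ such that $U\setminus\{s\}$ meets no $Z(d')$ with $d'\leq d_0$. Fix $\lambda\in K$ with $(\lambda,u_0)>0$ and put $\lambda_\nu=\lambda+\nu u_0$. The function $q_{\lambda_\nu}=q_\lambda e(-\nu\tau_1)$ vanishes at $s$, and it tends to infinity uniformly on $\partial U$ as $\nu\to\infty$. By Rouch\'e's theorem, for large $\nu$ it takes the value $1$ at some point $s'\in U\setminus\{s\}$. We may assume that $d=Q(\lambda_\nu)>d_0$.

Choose $f=q^{-d}\varphi_0+O(q^{-d_0})$, where $\varphi_0$ is the characteristic function of the trivial coset. The identity \eqref{eq:prod} extends to this $f$ by linearity, and its sum over the indices is finite. It continues $2\,\dd h_{f,s}$ meromorphically to $U\setminus\{s\}$. The residue at $s'$ is the total multiplicity there of the divisors $\lambda'^\perp$, where $\lambda'\in L$ has norm $d$ and is not orthogonal to both $\ell$ and $u_0$. This is positive. Hence $\dd h_{f,s}$ is not the germ of a regular differential on $C\setminus\{s\}$. By Serre duality on $C$, there is an $F$, regular outside $s$, with $\res_s(F\,\dd h_{f,s})\neq0$.

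If $\tr_F(\widehat A_\mf)$ were smooth on $\H$, it would satisfy \eqref{eq:stokes}. This contradicts the image of \eqref{eq:key} under $\tr_F$.
\end{proof}

\subsection{Examples}
We first spell out the local terms at a simple pole. Let $s$ be a boundary point at which $t=1/F$ is a local coordinate. Write $w_0(t)=\alpha+\beta t+O(t^2)$ and $\zeta_\lambda=e((\lambda,\ell'+\alpha))$, so that
\[
q_\lambda=\zeta_\lambda t^{(\lambda,u)}\big(1+2\pi i(\lambda,\beta)t+O(t^2)\big).
\]
Assume that $\zeta_\lambda\neq1$ for all $\lambda\in\Lambda^+$ orthogonal to $u$, and abbreviate $\{\lambda\}=q^{Q(\lambda)}(\ef_\lambda+\ef_{-\lambda})$. Then $\sum_d\res_s(F\eta_s(d))q^d$ equals
\[
2\pi i\sum_{\substack{\lambda\in\Lambda^+\\(\lambda,u)=0}}\frac{(\lambda,\beta)\zeta_\lambda}{\zeta_\lambda-1}\{\lambda\}
+2\pi i\sum_{\substack{\lambda\in\Lambda^+\\(\lambda,u)<0}}(\lambda,\beta)\{\lambda\}
-\sum_{\substack{\lambda\in\Lambda\\(\lambda,u)=1}}\zeta_\lambda\{\lambda\},
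\]
where the last sum is omitted for type II.

Let $L$ be the lattice of integral $2\times2$ matrices of trace zero, with $Q=\det$. Take $C=X(1)$ and $F=J=j-744$. The cusp is of type III, and $Z(d)$ is twice the Heegner divisor of discriminant $-4d$. The elements of $\Lambda^+$ are indexed by $b\geq1$, with $Q(\lambda)=-b^2/4$ and $q_\lambda=t^b$ in the usual parameter $t$. We have $\res(J\,\dd w)=0$ and $\res(J\dlog(1-t^b))=-\delta_{b,1}$. The section $\Delta$ of $\calL^6$ gives $\tr_J[\calL]_\mf=-4$. Adding the two components and replacing $\tau$ by $4\tau$, we get twice Zagier's form
\[
-q^{-1}+2-248q^3+492q^4+\cdots .
\]
For $F=1$ we get twice his non-holomorphic Eisenstein series \cite{Za1}.

Now let $L$ be the lattice of all integral $2\times2$ matrices, and take $C=\{\tau_0\}\times X(1)$ and $F=J$. This time the cusp of $C$ is of type II, with $\tau_s=\tau_0$. All $\eta_s(d,v)$ are multiples of $\dlog t$, so the local terms vanish. The section $\Delta\otimes\Delta$ of $\calL^{12}$ gives $\tr_J[\calL]_\mf=-2$. Theorem \ref{thm:tr} says that
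\[
1+\sum_{d>0}\ \sum_{ar=d}\ \sum_{b=0}^{a-1}J\Big(\frac{r\tau_0+b}a\Big)q^d
\]
is a meromorphic modular form of weight $2$ with poles only in the orbit of $\tau_0$. This agrees with \cite{AKN}, where the series is identified as $-\frac1{2\pi i}\,j'(\tau)/(j(\tau)-j(\tau_0))$.

\section{Complements}\label{sect:6}

\subsection{All meromorphic modular forms occur}
Let $L=H\oplus H\oplus D$, where $H$ is the hyperbolic plane and $D$ is positive definite of rank $n-2\geq1$. Let $\Gamma$ be neat, let $X$ be a smooth projective toroidal compactification of $Y_\Gamma$, and take $X^\circ=Y_\Gamma$.

\begin{theorem}\label{thm:conv}
Let $g$ be a meromorphic modular form of weight $k$ for $\omega_L^\vee$. There are a modulus $\mf$ supported in the boundary of $X$ and a linear functional $\chi$ on $\Cla_\mf(X)/T_\mf$ such that $g=\chi(A_\mf)$.
\end{theorem}

\begin{proof}
The series $A_\mf$ are compatible with the maps that forget part of the modulus. So the forms $\chi(A_\mf)$ make up a vector space $\mathcal V$. The Baily--Borel boundary has codimension at least $2$. Hence $Y_\Gamma$ has only constant units, and $\calL$ is not torsion in $\Pic(Y_\Gamma)$. Let $\mf=m_s\cdot(s)$. By \eqref{eq:seq}, every functional on $\Omega_s$ that kills the $\dlog q_\lambda$ extends to a functional $\chi$ with $\chi([\calL]_\mf)=0$.

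Let $\ell,\ell'$ be an isotropic basis of the first copy of $H$. Then $K=H\oplus D$ and $\Lambda=K'$. Let $u_0,u_0'\in\overline\calC$ be an isotropic basis of the second copy, with $(u_0,u_0')=-1$. We write $w=\tau_1u_0'+\tau_2u_0+\mathfrak z$ with $\mathfrak z\in D_\C$.

We first remove the poles in $\H$. Given $\tau_0\in\H$, let $s$ be the point of type II with $\tau_1=\tau_0$, $\mathfrak z=0$ and $\tau_2=i\infty$. Local coordinates at $s$ are $\tau_1-\tau_0$, $\mathfrak z$ and $t=e(\tau_2/\kappa)$, for some integer $\kappa\geq1$. By \eqref{eq:hecke}, the coefficient of $t^\kappa$ in $-h_{f,s}$ is
\[
\sum_{\mu\in D'/D}f_\mu(\tau_1)\theta_\mu(\tau_1,\mathfrak z),\qquad
\theta_\mu=\sum_{\delta\in\mu+D}e\big(Q(\delta)\tau_1+(\delta,\mathfrak z)\big).
\]
The functions $\theta_\mu(\tau_0,\cdot)$ are linearly independent. Near $\tau_0$ we can therefore express $f_\mu(\tau_1)$ through finitely many $\mathfrak z$-derivatives of this sum at $\mathfrak z=0$, with holomorphic coefficients that do not depend on $f$. So each derivative $f_\mu^{(\nu)}(\tau_0)$ is a fixed linear combination of Taylor coefficients of $h_{f,s}$ of degree $\kappa$ in $t$. For large $m_s$, this combination is a functional on $\Omega_s$ that kills the $\dlog q_\lambda$. Modulo $T_\mf$, the relation \eqref{eq:key} reads $\CT(f,A_\mf)=-2[\dd h_{f,s}]$. Hence there is a form $g'\in\mathcal V$ with $\CT(f,g')=f_\mu^{(\nu)}(\tau_0)$ for all $f$.

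By the residue theorem for $(f,g)\,\dd\tau$, the functional $f\mapsto\CT(f,g)$ is a finite linear combination of such derivatives. After subtracting an element of $\mathcal V$, we may assume that it vanishes. Then $g$ is weakly holomorphic by Proposition \ref{prop:serre}.

Next we remove the terms of non-positive index. Let $s$ be a zero-dimensional stratum above the cusp $\ell$. In toric coordinates at $s$, the $q_\lambda$ are distinct monomials. Let $d\leq0$ and $\delta\in D'$ with $Q(\delta)\equiv d\pmod\Z$. The vector
\[
\lambda_0=-u_0'-(Q(\delta)-d)u_0+\delta
\]
lies in $\Lambda_d^+$ and is primitive in $K'$. So $q_{\lambda_0}$ occurs in $\log(1-q_\lambda)$, for $\lambda\in\Lambda^+$ with $Q(\lambda)\leq0$, only when $\lambda=\lambda_0$. For large $m_s$, taking the coefficient of $q_{\lambda_0}$ therefore gives a form in $\mathcal V$ whose part of non-positive index is $-(\ef_\delta+\ef_{-\delta})q^d$. Subtracting such forms, we may assume that $g$ is a cusp form.

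Finally we use Bruinier's converse theorem, see \cite[Theorem 5.12]{Br1} and \cite{Br2}. For our lattice it states that the special divisors satisfy, in $\Pic(Y_\Gamma)\otimes\C$ modulo $\calL$, exactly the linear relations satisfied by the coefficients of all cusp forms of weight $k$. (Pullback to a subgroup of finite index is injective on $\Pic\otimes\C$.) Hence every cusp form is obtained from a functional on $\Pic(Y_\Gamma)\otimes\C$, and $g\in\mathcal V$.
\end{proof}

\subsection{Further questions}
Two things are not treated here. As in \cite{BL}, the multiplicative part of the generalized class group has been divided out. We have also considered divisors only. It would be interesting to know whether special cycles of higher codimension are modular in Chow groups with modulus.

\end{document}
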